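\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[authoryear]{natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Uniform Ranking of Batching Methods for Steady-State Quantiles via Expansions on Pooled Order Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quantiles of serially dependent output are a principal application of batching methods, but the higher-order theory that compares these methods is confined to smooth functionals. We derive coverage expansions for batching, sectioning, sectioning-batching and sectioned jackknife when the target is a steady-state quantile of a Markov chain and the batches are contiguous. With $K\ge4$ batches of size $n$, each symmetric interval has coverage $1-\alpha+c\gamma/(\sigma\sqrt n)+O(n^{-1+\delta})$ for every $\delta>0$. The process enters only through the positive factor $\gamma/\sigma$, and $c$ is an explicit function of the method, $K$ and $\alpha$. Hence, in contrast to the smooth case, one ranking holds for all problems. Batching and sectioning-batching have $c=0$, sectioning always over-covers, and sectioned jackknife always under-covers by a larger amount. For independent data and growing $K$, sectioned jackknife is also the first method to lose validity, which happens when $K$ reaches the cube root of the sample size.
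\end{abstract}

{\small\textbf{\textit{Keywords---}} Batching methods, steady-state quantiles, coverage errors, Edgeworth expansion, simulation analysis}

\section{Introduction}

Batching methods build a confidence interval (CI) from a few copies of an estimator computed on parts of the data. They matter most when the variance of the estimator is hard to estimate. The two standard examples are quantiles, whose variance involves a density, and steady-state simulation, where it involves all autocovariances. Steady-state quantiles combine both difficulties.

Four variants are in use: batching, sectioning, sectioning-batching (SB) and sectioned jackknife (SJ). They have the same $t$-limit, so only a higher-order analysis can tell them apart. \citet{HL} gave such an analysis for smooth functions of means. With batches of size $n$, all four symmetric CIs then have coverage error $O(n^{-1})$. Which one is best depends on the problem, and SJ is best when the number of batches is large. The comparison was originally raised for quantiles, where \citet{Nakayama} argued heuristically that sectioning should beat batching because its center is less biased. The smooth theory does not reach this case.

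The obstacle is that sectioning, SB and SJ use quantiles of overlapping sets of data. The standardized estimates satisfy an approximate linear relation, so their joint limit is degenerate. For a smooth functional, the departure from this relation is given by a Taylor expansion in the batch means. For a quantile it is a combination of Bahadur remainders. These have the much larger order $n^{-1/4}$ and are not functions of the batch means.

In this paper we resolve the comparison for quantiles of independent data and of smooth geometrically ergodic Markov chains. The answer differs from the smooth case. The coverage error of a symmetric CI contains a term of order $n^{-1/2}$, which the usual evenness argument does not remove. Its coefficient is the product of a positive number determined by the process and a constant determined by the method. The sign and relative size of the errors are therefore the same for every process and every quantile level.

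Our analysis has two parts. First, the joint distribution of several pooled quantiles is that of a nearly degenerate lattice vector of counts. We expand it by Fourier inversion and find exactly one term that survives symmetrization. This term comes from a kink in the covariance function of the empirical process. Second, we shift all observations near the quantile simultaneously, and show that the CI endpoints have uniformly smooth distributions. This lets us pass from smooth test functions to coverage probabilities.

Our main results are as follows, where $K$ is the number of batches and $N=nK$.
\begin{enumerate}
\item \emph{Coverage expansions for quantiles under dependence:} For each method and each $K\ge4$ we give the $n^{-1/2}$ term in closed form, with remainder $O(n^{-1+\delta})$. No gaps between batches and no regeneration times are needed.
\item \emph{A ranking valid for all problems:} Batching and SB have no $n^{-1/2}$ term. Sectioning over-covers at this order, and SJ under-covers by more. In particular, two tuning-free CIs attain error $O(n^{-1+\delta})$ for quantiles of dependent data. The best rate we know of in the literature is $n^{-1/2}$.
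\item \emph{A second-order formula for pooled order statistics:} We obtain the joint law of the estimates, on even test functions, up to a remainder of order nearly $n^{-1}$.
\item \emph{The effect of the number of batches:} For independent data with $n,K\to\infty$, SJ is valid if and only if $K=o(N^{1/3})$. Batching is valid for $K=o(N^{1/2})$, and sectioning and SB are always valid. Thus SB is the only method in the best class both for fixed and for growing $K$.
\end{enumerate}

Section \ref{sec:lit} discusses earlier work and Section \ref{sec:methods} defines the methods. Section \ref{sec:exp} states the expansions, and Section \ref{sec:ex} verifies their assumptions for concrete processes. Section \ref{sec:K} lets the number of batches grow. Section \ref{sec:num} evaluates the coefficients. Proofs are in the Appendix.

\section{Literature review}\label{sec:lit}

The closest work is \citet{HL}. Their expansion for plain batching of i.i.d.\ data needs only an Edgeworth expansion of one batch estimate, which for quantiles is supplied by \citet{Reiss}. So the order $n^{-1}$ for that one case is essentially known. Their results for the other three methods, and for dependent data, concern smooth functions of means. Under dependence they also separate the batches by gaps or use regenerative cycles. We take from them the comparison problem and the use of parity to discard terms.

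Sectioning and SJ are described in \citet{AG}. \citet{Nakayama} proves first-order validity of sectioning and SB for quantiles. For steady-state quantiles, first-order results include \citet{AGW} and \citet{Su}. The Sequest procedure \citep{Sequest} combines a full-sample center with a batch-based half width, as SB does.

Quantile-specific CIs for i.i.d.\ data can attain coverage error $O(n^{-1})$ by interpolating order statistics \citep{BH}. Less is known under dependence. \citet{LS} prove a Berry--Esseen bound of order $n^{-1/2}$ for the sample quantile. \citet{KLY} obtain the rate $n^{-1/3+\delta}$ for an optimally tuned block bootstrap. \citet{LLW} obtain coverage error $O(n^{-1/2})$ for a score-inversion CI under finite memory, and show that this order is sharp for their CI. These papers require less smoothness than we do.

The failure of the delete-one jackknife variance for quantiles is classical \citep{Efron}. \citet{AHW} show that delete-one bias correction inflates the variance in panel quantile models. Our result on SJ is of the second kind, and it locates the number of groups at which the inflation sets in. That bias limits the number of splits in averaged quantile estimators is well known \citep{VCC}.

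We use several established tools: the spectral method for Markov chains \citep{HH}, conditioning to bound characteristic functions of dependent sums \citep{GH}, and smoothing by admissible shifts of the data \citep{DLS}. The order of the quantile remainder goes back to \citet{Bahadur} and \citet{Kiefer}.

\section{Batching methods for quantiles}\label{sec:methods}

Let $(X_t)_{t\in\mathbb Z}$ be a stationary Markov chain on a Polish space, with kernel $\mathsf P$ and stationary distribution $\pi$. Independent data are a special case. We observe real outputs $O_t=g(X_t)$, $1\le t\le N=nK$, with distribution function $F$. The target is $\xi=F^{-1}(p)$, where $0<p<1$.

Cut the run into $K$ consecutive batches of length $n$. For nonempty $I\subset\{1,\dots,K\}$, let $\hat\xi(I)$ be the $\lceil |I|np\rceil$-th smallest output in the batches indexed by $I$. Write $\hat\xi$ for the estimate from all batches, $\hat\xi_k$ for the one from batch $k$, and $\hat\xi_{(k)}$ for the one that omits batch $k$. Put $\nu=K-1$ and let $q$ be the upper $\alpha/2$-quantile of $t_\nu$, where $0<\alpha<1$. Each CI is the closed interval $m\pm qs/\sqrt K$, with the following midpoint $m$ and scale $s$.
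\begin{itemize}
\item \underline{Batching ($CI_B$):} $m=\bar\xi:=K^{-1}\sum_k\hat\xi_k$ and $s^2=\nu^{-1}\sum_k(\hat\xi_k-\bar\xi)^2$.
\item \underline{Sectioning ($CI_S$):} $m=\hat\xi$ and $s^2=\nu^{-1}\sum_k(\hat\xi_k-\hat\xi)^2$.
\item \underline{Sectioning-batching ($CI_{SB}$):} $m=\hat\xi$ and $s^2=\nu^{-1}\sum_k(\hat\xi_k-\bar\xi)^2$.
\item \underline{Sectioned jackknife ($CI_{SJ}$):} $m=\bar J:=K^{-1}\sum_kJ_k$ and $s^2=\nu^{-1}\sum_k(J_k-\bar J)^2$, where $J_k=K\hat\xi-\nu\hat\xi_{(k)}$.
\end{itemize}
Throughout, $\Phi$ and $\phi$ are the standard normal distribution function and density.

\section{Expansions on batching methods for quantiles}\label{sec:exp}

\begin{assumption}[Geometric ergodicity]\label{a1}
There are a function $V\ge1$ with $\pi(V)<\infty$ and constants $C$ and $\rho\in(0,1)$ such that $|\mathsf P^kv(x)-\pi(v)|\le C\rho^kV(x)$ for all $k$, $x$ and measurable $|v|\le V$.
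\end{assumption}

\begin{assumption}[Smoothness under local shifts]\label{a2}
There are $u_0>0$ and strictly increasing maps $T_u:\R\to\R$, $|u|<u_0$, with $T_ux=x+u$ whenever $|x-\xi|\le u_0$, that have the following property. For every $N$ and every measurable $|\psi|\le1$, the function
\[
u\mapsto E\,\psi(T_uO_1,\dots,T_uO_N)
\]
is infinitely differentiable. Its $M$-th derivative is bounded by $C_MN^{M/2}$, where $C_M$ does not depend on $N$ or $\psi$. Moreover, the density $f=F'$ satisfies $f(\xi)>0$.
\end{assumption}

\begin{assumption}[Close pairs]\label{a3}
For all $k\ge1$ and all intervals $J$ in a fixed neighborhood of $\xi$, we have $P(O_0\in J,\,O_k\in J,\,O_0\ne O_k)\le C|J|^2$.
\end{assumption}

\begin{assumption}[Aperiodicity of counts]\label{a4}
For some $\ell\ge2$, with positive probability the conditional law of $\#\{0<t<\ell:O_t\le\xi\}$ given $(X_0,X_\ell)$ puts mass on two consecutive integers.
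\end{assumption}

Assumption \ref{a2} holds when the likelihood of the run is smooth in a shift of the outputs near $\xi$. The factor $N^{M/2}$ reflects Fisher information of order $N$. The assumption implies that $F$ and $t_k(x):=P(O_0=O_k\le x)$ are smooth near $\xi$. Define
\[
\sigma^2=\sum_{k\in\mathbb Z}\Cov(\one\{O_0\le\xi\},\one\{O_k\le\xi\}),\qquad
\gamma=\frac1{f(\xi)}\sum_{k\in\mathbb Z}t_k'(\xi).
\]
Lemma \ref{lem:kink} shows that $0<\sigma<\infty$ and $1\le\gamma<\infty$. One can read $\gamma$ as the expected number of times the run takes the value $\xi$, given that it does so at time $0$. It equals $1$ when there are no ties. The quantity $\sigma\sqrt n$ is the approximate standard deviation of the number of outputs below $\xi$ in one batch.

Let $S$ denote a random variable distributed as $(\chi^2_\nu/\nu)^{1/2}$, and put
\[
\Theta=\frac{\sqrt2\,q}{\pi\,ES}\Big(1+\frac{q^2}{\nu}\Big)^{-(K+1)/2}.
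\]

\begin{thm}[Coverage error expansions for all methods]\label{thm:main}
Suppose Assumptions \ref{a1}--\ref{a4} hold and $K\ge4$ is fixed. For each method $\bullet\in\{B,S,SB,SJ\}$ and every $\delta>0$,
\[
P(\xi\in CI_\bullet)=1-\alpha+c_\bullet\,\frac{\gamma}{\sigma\sqrt n}+O(n^{-1+\delta}),
\]
where $c_B=c_{SB}=0$ and
\[
c_S=\Theta\,\frac{\nu+q^2}{\nu\sqrt{2K\nu}},\qquad
c_{SJ}=-\Theta\left\{\sqrt{\frac{K\nu}2}-\frac{(K-2)(2K^2-K-2)}{4K\nu}+\frac{K(K-2)q^2}{4\nu^2}\right\}.
\]
\end{thm}

\begin{cor}[Uniform ranking]\label{cor:rank}
For all $K\ge4$ and $\alpha\in(0,1)$ we have $0<c_S<-c_{SJ}$. Hence, for every process and quantile level satisfying Assumptions \ref{a1}--\ref{a4} and all large $n$, sectioning over-covers and SJ under-covers. In absolute value, batching and SB have smaller errors than sectioning, and sectioning has a smaller error than SJ.
\end{cor}
\begin{proof}
Since $(K-2)(2K^2-K-2)<2K^2\nu$, the expression in braces exceeds
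\[
\sqrt{K\nu/2}-\frac K2+\frac{K(K-2)}{4\nu^2}q^2\ \ge\ \sqrt6-2+\frac29q^2 .
\]
On the other hand, $c_S/\Theta\le(1+q^2/3)/\sqrt{24}$, which is smaller.
\end{proof}

Theorem \ref{thm:main} comes from a formula for the joint law of the estimates. Let $I_0=\{1,\dots,K\}$. In the \emph{batch design} put $I_k=\{k\}$, and in the \emph{jackknife design} put $I_k=I_0\setminus\{k\}$, for $1\le k\le K$. With $\zeta_1,\dots,\zeta_K$ i.i.d.\ standard normal, define for $0\le j,l\le K$
\[
Y_j=\frac{\sqrt nf(\xi)}{\sigma}\big(\hat\xi(I_j)-\xi\big),\qquad
Z_j=\frac1{|I_j|}\sum_{k\in I_j}\zeta_k,\qquad
a_{jl}=\Cov(Z_j,Z_l)=\frac{|I_j\cap I_l|}{|I_j||I_l|}.
\]

\begin{thm}[Second-order formula for pooled order statistics]\label{thm:smooth}
Suppose Assumptions \ref{a1}--\ref{a4} hold and $K\ge4$, and take either design. There is a constant $C_K$ depending only on $K$ such that the following holds for all $0<\delta<1/20$ and $A>0$. Uniformly over smooth functions $h$ that are supported in $[-n^\delta,n^\delta]^{K+1}$ and satisfy $h(-y)=h(y)$,
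\begin{align*}
Eh(Y)={}&Eh(Z)-\frac{\gamma}{2\sigma\sqrt n}\sum_{j<l}a_{jl}\,E\big[|Z_j-Z_l|\,\partial_j\partial_lh(Z)\big]\\
&+O\big(n^{-1+C_K\delta}\|\partial_0\partial_1\cdots\partial_Kh\|_{L^1}+n^{-A}\|h\|_{C^3}\big).
\end{align*}
\end{thm}

Bias, skewness and the rounding of $np$ all have order $n^{-1/2}$, but they vanish on even test functions. What remains involves only pairs of estimates that share data. This explains Theorem \ref{thm:main}. Batching has no such pairs. SB has the pairs $(0,k)$, but the derivative of its scale in $y_k$ is odd in the batch deviations while the weight $|Z_k-Z_0|$ is even, so their contribution is zero. Sectioning lets the Bahadur remainders enter its scale, which lengthens the CI. SJ multiplies them by $K-1$ in its midpoint, which adds variance that the scale does not detect.

Theorem \ref{thm:main} concerns symmetric CIs only. We do not claim that its remainder can be reduced to $O(n^{-1})$, and it does not separate batching from SB. Section \ref{sec:K} does separate them.

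\section{Examples with independent and dependent data}\label{sec:ex}

Let $O_t=X_t$ be real valued, with
\[
\mathsf P(x,dx')=r(x)\delta_x(dx')+\mathsf p(x,x')\mu(dx'),\qquad \pi(dx)=\pi(x)\mu(dx),
\]
for a $\sigma$-finite measure $\mu$. Let $T_u$ be the flow of a smooth vector field that equals $1$ near $\xi$. We require that either the field has compact support inside an open interval on which $\mu$ is Lebesgue measure, or the field is identically $1$ and $\mu$ is Lebesgue measure. Put
\[
\pi_u(x)=\pi(T_ux)T_u'(x),\qquad \mathsf p_u(x,x')=\mathsf p(T_ux,T_ux')T_u'(x'),\qquad r_u(x)=r(T_ux).
\]

\begin{prop}[A sufficient condition]\label{prop:check}
Suppose that each of $\pi_u(x)$, $\mathsf p_u(x,x')$ and $r_u(x)$, as a function of small $u$, is either identically zero or positive. In the positive case, suppose that each $u$-derivative of its logarithm is bounded uniformly in $u,x,x'$. Suppose also that, for a neighborhood $J_0$ of $\xi$, we have $\pi>0$ on $J_0$, $\sup_{J_0}r<1$, $\mathsf p>0$ on $J_0\times J_0$, and $\mathsf p$ is bounded on $\R\times J_0$. Then Assumptions \ref{a2}--\ref{a4} hold and $\gamma=(1+r(\xi))/(1-r(\xi))$.
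\end{prop}

In the following examples Assumption \ref{a1} is standard \citep[Chapter 16]{MT}.
\begin{itemize}
\item \underline{Independent data.} Suppose $F$ has a positive $C^\infty$ density near $\xi$. Use a flow supported there, and let $\mu=F$ away from $\xi$. Then $\gamma=1$ and $\sigma^2=p(1-p)$, so the leading coverage error does not depend on $F$ at all.
\item \underline{Waiting times in a stable M/M/1 queue.} Suppose $\xi>0$. Let $\mu$ be Lebesgue measure on $(0,\infty)$ plus an atom at $0$. The function $\log\mathsf p(x,x')$ is affine on each of the sets $\{x'=0\}$, $\{0<x'\le x\}$ and $\{x'>x\}$, and $\log\pi$ is affine on $(0,\infty)$. A flow with compact support in $(0,\infty)$ preserves these sets, so the proposition applies with $\gamma=1$.
\item \underline{Autoregressions.} Let $X_t=aX_{t-1}+e_t$ with $|a|<1$ and $E|e_t|<\infty$. Suppose the derivatives of every positive order of the log-density of $e_t$ are bounded, as for logistic or Student innovations. Use $T_ux=x+u$. The stationary density is a mixture of translates of the innovation density, so it inherits these bounds. Gaussian innovations are also covered; see the proof of the proposition.
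\item \underline{Repeated values.} Let any chain above stay in place with a fixed probability $r\in(0,1)$. Then $\gamma=(1+r)/(1-r)$.
\end{itemize}
We have not verified Assumption \ref{a2} for Metropolis--Hastings chains, whose acceptance probability has a kink.

\section{Asymptotic coverages as the number of batches grows}\label{sec:K}

Let $z$ be the upper $\alpha/2$-quantile of the standard normal. As $K\to\infty$, the coefficients in Theorem \ref{thm:main} satisfy
\[
c_S\sim\sqrt{\frac2\pi}\,\frac{z\phi(z)}K,\qquad c_{SJ}\sim-v_*\,z\phi(z)\,K,\qquad\text{where } v_*:=\frac{\sqrt2-1}{\sqrt\pi}.
\]
This suggests that SJ breaks down once $K$ is of order $\sqrt n$. We confirm this for independent data.

\begin{thm}[Joint limits in the number and size of batches]\label{thm:K}
Suppose the outputs are i.i.d., $EO_1^2<\infty$, and $F$ has a positive $C^\infty$ density near $\xi$. Let $n\to\infty$ and $K\to\infty$. Then:
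\begin{itemize}
\item The coverages of sectioning and SB tend to $1-\alpha$.
\item Let $b_n=(\lceil np\rceil-(n+1)p)/\sigma-\sigma f'(\xi)/(2f(\xi)^2)$. If $K^2/N\to\lambda<\infty$ and $b_n\to b$, then
\[
P(\xi\in CI_B)\to\Phi(z-b\sqrt\lambda)-\Phi(-z-b\sqrt\lambda).
\]
\item If $K^{3/2}/N^{1/2}\to\lambda\in[0,\infty]$, then
\[
P(\xi\in CI_{SJ})\to2\Phi\Big(\frac z{\sqrt{1+\lambda v_*/\sigma}}\Big)-1 .
\]
In particular, the coverage tends to $0$ when $\lambda=\infty$.
\end{itemize}
\end{thm}

The first two statements follow from standard arguments and are included for comparison. The third is the opposite of the smooth case, where \citet{HL} find SJ to be the best method for large $K$. Nakayama's bias heuristic is thus correct for large $K$, although for fixed $K$ batching is more accurate than sectioning by almost a factor $\sqrt n$. SB shares the advantages of both.

\section{Numerical values of the coefficients}\label{sec:num}

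The following values are computed from the formulas in Theorem \ref{thm:main} at nominal level $95\%$. They are not simulation estimates.
\begin{center}
\begin{tabular}{lrrrr}
\toprule
$K$ & 5 & 10 & 20 & 30\\
\midrule
$c_S$ & $0.0245$ & $0.0103$ & $0.0048$ & $0.0032$\\
$c_{SJ}$ & $-0.178$ & $-0.334$ & $-0.612$ & $-0.883$\\
\bottomrule
\end{tabular}
\end{center}
For example, take the $0.95$-quantile of i.i.d.\ data with ten batches of size $1000$. The leading error is then $+0.15$ percentage points for sectioning and $-4.8$ percentage points for SJ. The over-coverage of sectioning is mild, whereas the under-coverage of SJ is substantial.

\appendix

\section{Proof of Theorem \ref{thm:smooth}}

Put
\[
\eps=\frac1{\sigma\sqrt n},\qquad \Lambda=n^\delta,\qquad R=n^{1/4-2\delta},\qquad x(y)=\xi+\frac{\sigma y}{f(\xi)\sqrt n}.
\]
A quantity is \emph{negligible} if it is $O(n^{-A})$ for every $A$. Constants $c$ and $C$ do not depend on $n$, $y$, $\theta$ or $h$, and $C_K$ depends only on $K$. They may change from line to line. We take $n$ large, so any fixed power of $\log n$ is at most $\Lambda$.

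\subsection{Cumulants and covariances}

By Assumption \ref{a1}, variables bounded by $1$ that depend on the chain up to time $t$ and from time $t+k$ on have covariance $O(\rho^k)$. Let $v_1,\dots,v_r$ be functions of $X_{t_1},\dots,X_{t_r}$ bounded by $1$, and let $\Delta$ be the largest gap between consecutive times. Then
\begin{equation}\label{eq:cum}
|\operatorname{cum}(v_1,\dots,v_r)|\le C_r\min\{\rho^\Delta,E|v_1|,\dots,E|v_r|\}.
\end{equation}
Indeed, the cumulant is a polynomial in mixed moments in which each monomial involves every $v_i$. It vanishes when the variables on the two sides of the gap are independent.

By \eqref{eq:cum}, a sum of $O(n)$ uniformly bounded terms $v_t(X_t)$ has cumulants of order $O(n)$, and so central moments of order $2r$ that are $O(n^r)$. It therefore deviates from its mean by more than $c\Lambda\sqrt n$ with negligible probability. The same holds for terms $v_t(X_t,X_{t+\ell})$. We refer to this as the \emph{moment bound}.

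Let $\Gamma(x,x')=\sum_{k\in\mathbb Z}\Cov(\one\{O_0\le x\},\one\{O_k\le x'\})$.

\begin{lem}[The covariance kink]\label{lem:kink}
We have $0<\sigma<\infty$ and $1\le\gamma<\infty$. There is a number $b_2=b_2(n)$ with $|b_2|\le\Lambda$ such that, uniformly for $|y|,|y'|\le\Lambda$,
\[
\sigma^{-2}\Gamma(x(y),x(y'))=1+\eps b_2(y+y')-\tfrac12\eps\gamma|y-y'|+O(\Lambda^3/n).
\]
\end{lem}
\begin{proof}
The series for $\sigma^2$ converges by \eqref{eq:cum}. Given the skeleton $(X_{i\ell})_i$, the segments between skeleton times are independent. By Assumption \ref{a4}, the count in each segment has positive expected conditional variance. So the variance of $\#\{t\le n:O_t\le\xi\}$ is at least $cn$, and $\sigma>0$.

We have $T_ux\le\xi$ if and only if $x\le\xi-u$, and $T_u$ preserves both ties and non-ties. Hence, by Assumption \ref{a2}, the functions $F(x)$, $P(O_0\le x,O_k\le x)$ and $t_k(x)$ are smooth near $\xi$, with $M$-th derivatives $O((|k|+1)^{M/2})$. Taking $J=(\xi,\xi+\eta]$, we get
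\[
0\le\eta\,t_k'(\xi)\le P(O_0\in J,O_k\in J)+C(|k|+1)\eta^2\le C\rho^{|k|}+C(|k|+1)\eta^2 .
\]
The choice $\eta=c\rho^{|k|/2}$ shows that $t_k'(\xi)$ decays geometrically. Since $t_0=F$, we have $1\le\gamma<\infty$.

Now let $x\le x'$ be the two points in the statement, and let $J=(x,x']$. Since $\Gamma$ is symmetric,
\[
\Gamma(x,x')=\tfrac12\Gamma(x,x)+\tfrac12\Gamma(x',x')-\tfrac12\sum_k\Cov(\one_J(O_0),\one_J(O_k)).
\]
Lags $|k|>\log^2n$ contribute a negligible amount to each series. The truncated series for $\Gamma(x,x)$ has first and second derivatives $O(\log^4n)$. Its Taylor expansion at $\xi$ gives the terms $1+\eps b_2(y+y')$. By Assumption \ref{a3}, the last truncated series equals
\[
\sum_{|k|\le\log^2n}\{t_k(x')-t_k(x)\}+O(|J|^2\log^2n)=\gamma f(\xi)|J|+O(\Lambda^3/n).
\]
Finally, $f(\xi)|J|=\sigma^2\eps|y-y'|$.
\end{proof}

\subsection{The characteristic function of the counts}

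Fix $y\in[-\Lambda,\Lambda]^{K+1}$. Let $k_j=|I_j|$, and let $N_j$ be the number of outputs in the batches $I_j$ that are at most $x(y_j)$. Define
\[
G_j=y_j+\frac\eps{k_j}\Big(\lceil k_jnp\rceil-\frac12-N_j\Big).
\]
Then $Y_j\le y_j$ if and only if $G_j<y_j$. Also $y_j-G_j\in(\eps/k_j)(\mathbb Z+\frac12)$. A Taylor expansion of $F$ gives
\begin{equation}\label{eq:mean}
EG_j=\eps(\beta_j-b_1y_j^2)+O(\Lambda^3/n),
\end{equation}
where $\beta_j=(\lceil k_jnp\rceil-\frac12-k_jnp)/k_j$ is bounded and $b_1=\sigma^2f'(\xi)/(2f(\xi)^2)$. Taking $y_j=\pm\Lambda/2$ and using the moment bound, we see that
\begin{equation}\label{eq:tail}
P(\max\nolimits_j|Y_j|>\Lambda/2)\ \text{ is negligible.}
\end{equation}

Let $\chi(\theta)=Ee^{i\theta\cdot G}$ for $\theta\in\R^{K+1}$, and put $\omega_k=\sum_{j:k\in I_j}\theta_j/k_j$ for $1\le k\le K$. Then $Ee^{i\theta\cdot Z}=e^{-|\omega|^2/2}$. In both designs, $(\theta_1,\omega)$ are linear coordinates on $\R^{K+1}$ and
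\begin{equation}\label{eq:null}
\theta=\theta_1\,(-K,1,\dots,1)+O(|\omega|).
\end{equation}
The \emph{central region} is $\mathcal C=\{|\theta_1|\le R,\ \max_k|\omega_k|\le\Lambda\}$. It extends far in the degenerate direction, and $|\theta|\le CR$ on it.

\begin{lem}[Central frequencies]\label{lem:central}
There is a constant $b_3$ such that, on $\mathcal C$,
\[
\chi(\theta)=e^{-|\omega|^2/2}\{1+\eps\mathcal P(\theta,y)\}+O\big(n^{-1}\Lambda^6(1+|\theta|)^4\big),
\]
where
\begin{equation}\label{eq:P}
\begin{split}
\mathcal P(\theta,y)={}&\frac\gamma2\sum_{j<l}a_{jl}|y_j-y_l|\theta_j\theta_l+i\sum_j(\beta_j-b_1y_j^2)\theta_j\\
&-\frac{b_2}2\sum_{j,l}a_{jl}(y_j+y_l)\theta_j\theta_l+ib_3\sum_k\omega_k^3 .
\end{split}
\end{equation}
\end{lem}
\begin{proof}
Up to a constant, $\theta\cdot G=\sum_k\sum_{t\in\text{batch }k}v_k(X_t)$ with $\|v_k\|_\infty\le C\eps|\theta|$.

\emph{Remainder after three cumulants.} Consider the Banach space with norm $\sup|\psi|/V$. By Assumption \ref{a1}, $\mathsf P$ has the simple eigenvalue $1$, with projection $\Pi\psi=\pi(\psi)$, and the rest of its spectrum lies in the disc of radius $\rho$. For bounded complex $v$, the operator $\mathsf P_v\psi=\mathsf P(e^v\psi)$ is analytic in $v$, and $\|\mathsf P_v-\mathsf P\|\le C\|v\|_\infty$ for small $v$. By analytic perturbation of an isolated simple eigenvalue \citep[Chapter VII]{Kato}, there are $c_0>0$ and $\rho_1<1$ such that
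\[
\mathsf P_v^n=\lambda(v)^n\{\Pi_v+O(\rho_1^n)\}\qquad\text{for }\|v\|_\infty\le c_0 .
\]
Here $\lambda(v)$ and $\Pi_v$ are analytic, and are as close as we like to $1$ and $\Pi$ if $c_0$ is small. Hence, for complex $\tau$ with $|\tau|\max_k\|v_k\|_\infty\le c_0$,
\[
E\exp\Big(\tau\sum_k\sum_{t\in\text{batch }k}v_k(X_t)\Big)=\pi\mathsf P_{\tau v_1}^n\cdots\mathsf P^n_{\tau v_K}1=(1+r_n(\tau))\prod_k\lambda(\tau v_k)^n,
\]
with $|r_n|\le\frac12$. The left side therefore has an analytic logarithm bounded by $Cn$. By Cauchy's estimate at $\tau=i$, $\log\chi(\theta)$ differs from its expansion through the third cumulant by $O(n(\eps|\theta|)^4)=O(|\theta|^4/n)$.

\emph{First two cumulants.} The mean is given by \eqref{eq:mean}. At lag $k$, the number of pairs of times $(t,t+k)$ lying in the batches $I_j$ and $I_l$ respectively is $n|I_j\cap I_l|+O(|k|)$. So
\[
\Cov(G_j,G_l)=a_{jl}\,\sigma^{-2}\Gamma(x(y_j),x(y_l))+O(1/n),
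\]
and Lemma \ref{lem:kink} applies.

\emph{Third cumulant.} For $t$ in batch $k$, write $v_k(X_t)=-\eps(\omega_k\one\{O_t\le\xi\}+\Delta_t)$. Then $|\Delta_t|\le C|\theta|$, and $\Delta_t=0$ unless $|O_t-\xi|\le C\Lambda/\sqrt n$. Thus $E|\Delta_t|\le C|\theta|\Lambda/\sqrt n$. Only $O(n\log^4n)$ triples of times have largest gap at most $\log^2n$. By \eqref{eq:cum}, the terms containing some $\Delta_t$ therefore sum to $O(\Lambda^2|\theta|^3/n)$. By stationarity and \eqref{eq:cum}, the other terms sum to $-\eps^3\{n\kappa\sum_k\omega_k^3+O(|\omega|^3)\}$ for a constant $\kappa$.

Altogether, with $b_3=\kappa/(6\sigma^2)$,
\[
\log\chi=-\tfrac12|\omega|^2+\eps\mathcal P+O(n^{-1}\Lambda^3(1+|\theta|)^4).
\]
On $\mathcal C$ we have $|\mathcal P|\le C\Lambda^2(1+|\theta|)^2+C\Lambda^3$, so the last two terms are $o(1)$. Exponentiating gives the claim.
\end{proof}

Let $\vartheta_j=\eps\theta_j/k_j$ and $\Omega_k=\sum_{j:k\in I_j}\vartheta_j=\eps\omega_k$. For a real number, let $\|\cdot\|$ denote its distance to $2\pi\mathbb Z$.

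\begin{lem}[Other frequencies]\label{lem:far}
Uniformly in $\theta$ and $y$, $|\chi(\theta)|$ is at most $\exp(-cn\max_k\|\Omega_k\|^2)$ plus a negligible term.
\end{lem}
\begin{proof}
For an integer $d$ and $\eta>0$, let $\mathcal E_d$ be the event that none of $O_1,\dots,O_{\ell-1}$ is within $\eta$ of $\xi$ and exactly $d$ of them are below $\xi$. We have $P(O_t=\xi)=0$. So by Assumption \ref{a4} there are $d$, $\eta$, $c>0$ and a set of \emph{good} pairs $(X_0,X_\ell)$, of positive probability, given which $\mathcal E_d$ and $\mathcal E_{d+1}$ both have probability at least $c$. For large $n$, every $x(y_j)$ is within $\eta$ of $\xi$.

Condition on the skeleton $(X_{i\ell})_i$, so that the characteristic function factors over segments. Up to a constant, $\theta\cdot G=-\sum_j\vartheta_jN_j$. A segment inside batch $k$ contributes $d\Omega_k$ to $\sum_j\vartheta_jN_j$ on its copy of $\mathcal E_d$, and $(d+1)\Omega_k$ on its copy of $\mathcal E_{d+1}$. If its endpoints are good, its factor has modulus at most
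\[
1-2c+c|1+e^{i\Omega_k}|\le\exp(-c'\|\Omega_k\|^2).
\]
By the moment bound, each batch contains at least $c''n$ good segments, except with negligible probability.
\end{proof}

\subsection{The joint distribution function}

Let $L$ be an integer multiple of $\eps$ with $3\Lambda\le L\le4\Lambda$. Put
\[
\mathcal B(y)=P(y_j-L<Z_j\le y_j\text{ for all }j).
\]

\begin{lem}[Expansion of the joint distribution function]\label{lem:cdf}
The function $\mathcal B$ is $C^3$. Uniformly on $[-\Lambda,\Lambda]^{K+1}$,
\[
P(Y\le y)=\mathcal B(y)+\eps\,\mathcal P(i\partial,y)\mathcal B(y)+O(n^{-1}\Lambda^{C_K}),
\]
where the coefficients of $\mathcal P$ stand to the left of the derivatives.
\end{lem}
\begin{proof}
By \eqref{eq:mean} and the moment bound, $P(G_j\le y_j-L)$ is negligible. Fourier inversion on the lattice therefore gives, up to a negligible error,
\begin{equation}\label{eq:inv}
P(Y\le y)=\frac1{(2\pi)^{K+1}}\int_{\mathcal T}\chi(\theta)e^{-i\theta\cdot y}\prod_jD_j(\theta_j)\,d\theta,\qquad
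D_j(t)=\frac{\eps\,(e^{itL}-1)}{2ik_j\sin(\eps t/2k_j)},
\end{equation}
where $\mathcal T=\{\max_j|\vartheta_j|\le\pi\}$. Let $D(t)=(e^{itL}-1)/(it)$. On $\mathcal T$ we have $D_j(t)=D(t)(1+O(t^2/n))$. Both $\prod_j|D_j(\theta_j)|$ and $\prod_j|D(\theta_j)|$ are at most $Cw(\theta)$, where $w(\theta)=\prod_j\min(L,|\theta_j|^{-1})$. By \eqref{eq:null},
\begin{equation}\label{eq:w}
w(\theta)\le C|\theta_1|^{-K-1}\quad\text{and}\quad|\theta|\le C|\theta_1|\qquad\text{when }|\theta_1|\ge C(1+|\omega|).
\end{equation}
Since $K\ge4$, it follows that $e^{-|\omega|^2/2}(1+|\theta|)^3w$ is integrable. Thus $\mathcal B$ is $C^3$, and
\begin{equation}\label{eq:gauss}
\mathcal B+\eps\mathcal P(i\partial,y)\mathcal B=\frac1{(2\pi)^{K+1}}\int_{\R^{K+1}}e^{-|\omega|^2/2}(1+\eps\mathcal P)e^{-i\theta\cdot y}\prod_jD(\theta_j)\,d\theta .
\end{equation}
We compare \eqref{eq:inv} with \eqref{eq:gauss} in three steps.

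\emph{The central region.} By Lemma \ref{lem:central}, the integrands differ on $\mathcal C$ by $O(n^{-1}\Lambda^6(1+|\theta|)^4w)$. By \eqref{eq:w} and $K\ge4$, we have $\int_{\mathcal C}(1+|\theta|)^4w\,d\theta\le C\Lambda^{C_K}$.

\emph{The rest of \eqref{eq:gauss}.} We have $|\mathcal P|\le C\Lambda^2(1+|\theta|^2+|\omega|^3)$. For fixed $\omega$, the integral of $(1+|\mathcal P|)w$ over $\theta_1$ is bounded by a polynomial in $\Lambda$ and $|\omega|$. So the region $\max_k|\omega_k|>\Lambda$ is negligible. By \eqref{eq:w}, the remaining region, where $|\theta_1|>R$, contributes
\[
O\big(\Lambda^{C_K}(R^{-K}+\eps R^{2-K})\big)=O(n^{-1}\Lambda^{C_K}).
\]

\emph{The rest of \eqref{eq:inv}.} We have $\int_{\mathcal T}w\,d\theta=O(\log^{K+1}n)$. By Lemma \ref{lem:far}, the region $\max_k\|\Omega_k\|>\eps\Lambda$ is therefore negligible. On its complement, we use $(\vartheta_1,\Omega)$ as coordinates on the torus. In the batch design,
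\[
\vartheta_k=\vartheta_1+\Omega_k-\Omega_1,\qquad \vartheta_0=\Omega_1-\vartheta_1 .
\]
In the jackknife design,
\[
\vartheta_k=\vartheta_1+\Omega_1-\Omega_k,\qquad \vartheta_0=\Omega_1-\sum\nolimits_{k\ge2}\vartheta_k .
\]
Both changes of variables are invertible over the integers, so they preserve measure on the torus.

If $|\theta_1|\le R$, then all $\vartheta_j$ are $o(1)$. No reduction modulo $2\pi$ then occurs, and $\theta\in\mathcal C$. If $|\theta_1|>R$, then $\|\vartheta_k\|\ge c\eps R$ for $1\le k\le K$, and so
\[
w\,d\theta\le C(\eps R)^{-K}\min(L/\eps,\|\vartheta_0\|^{-1})\,d\vartheta .
\]
For fixed $\Omega$, $\vartheta_0$ is a constant minus $\vartheta_1$ or minus $(K-1)\vartheta_1$. So the last factor has integral $O(\log n)$ over $\vartheta_1$. The variable $\Omega$ ranges over a set of volume $(2\eps\Lambda)^K$. This region thus contributes $O((\Lambda/R)^K\log n)=O(n^{-1}\Lambda^{C_K})$.
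\end{proof}

\subsection{Completion of the proof}

Since $h$ has compact support,
\[
Eh(Y)=(-1)^{K+1}\int\partial_0\cdots\partial_Kh(y)\,P(Y\le y)\,dy .
\]
Insert Lemma \ref{lem:cdf}. Its remainder gives the $L^1$ error term in the theorem.

As a distribution, $\partial_0\cdots\partial_K\mathcal B$ equals the law of $Z$ plus a signed sum of translates of that law, each shifted by $L$ in at least one coordinate. These translates give negligible mass to $[-\Lambda,\Lambda]^{K+1}$, so they contribute only to the error $O(n^{-A}\|h\|_{C^3})$. The term $\mathcal B$ therefore yields $Eh(Z)$.

The polynomial $\mathcal P$ is a sum of terms $P_0(y)\theta^{\mathbf m}$ with $|\mathbf m|\le3$, where $P_0$ depends only on the coordinates $j$ with $m_j>0$. Let $\mathbf s$ be the indicator vector of these coordinates. Integration by parts shows that such a term contributes
\[
\eps\,(-i)^{|\mathbf m|}\,E\big[\partial^{\mathbf m-\mathbf s}(P_0\,\partial^{\mathbf s}h)(Z)\big].
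\]
For $P_0=|y_j-y_l|$ we have $\mathbf m=\mathbf s$. No derivative then falls on $P_0$, and the formula follows by uniform approximation of $P_0$ by smooth functions. These terms give the $n^{-1/2}$ term in the theorem. In every other term of \eqref{eq:P}, $P_0$ is a monomial and $\deg P_0+|\mathbf m|$ is odd. As $h$ is even, the function inside the expectation is odd. Its expectation is zero because $Z$ is symmetric. \qed

\section{Proof of Theorem \ref{thm:main}}

Use the jackknife design for SJ and the batch design for the other methods. Regard $m$ and $s$ as functions on $\R^{K+1}$, and put $U=m+qs/\sqrt K$. Here $m$ is linear and $s$ is a Euclidean seminorm. We have $U(y+v\one)=U(y)+v$ for real $v$. The standardized CI is $[-U(-Y),U(Y)]$, so
\begin{equation}\label{eq:cov}
P(\xi\in CI)=P(U(Y)\ge0)+P(U(-Y)\ge0)-1 .
\end{equation}

\subsection{From smooth test functions to coverage}

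\begin{lem}[Smoothness of the endpoints]\label{lem:shift}
On $|v|\le1$, each function $v\mapsto P(U(\pm Y)\ge v)$ differs by a uniformly negligible amount from a smooth function. Each derivative of this smooth function is bounded uniformly in $n$.
\end{lem}
\begin{proof}
Let $\psi$ be $\one\{U(\pm Y)\ge0\}$, viewed as a function of the outputs. Applying the increasing map $T_u$ to all outputs sends each $\hat\xi(I_j)$ to $T_u\hat\xi(I_j)$. By \eqref{eq:tail}, except with negligible probability, this equals $\hat\xi(I_j)+u$ for all $j$. Take $u=\mp v\sigma/(f(\xi)\sqrt n)$. Then $E\psi(T_uO_1,\dots,T_uO_N)$ equals $P(U(\pm Y)\ge v)$ up to a negligible error. By Assumption \ref{a2}, its $M$-th derivative in $v$ is $O(n^{-M/2}N^{M/2})=O(1)$.
\end{proof}

Fix an integer $M\ge1/\delta$. Choose a smooth kernel $\mathsf k$ supported in $[-1,1]$, with integral $1$ and vanishing moments of orders $1,\dots,M-1$. Put
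\[
H(u)=\int\mathsf k(v)\one\{u\ge v/\Lambda\}\,dv ,
\]
so that $H^{(r)}=O(\Lambda^r)$. By Lemma \ref{lem:shift} and Taylor's theorem,
\[
EH(U(\pm Y))=P(U(\pm Y)\ge0)+O(n^{-1}).
\]
Let $\tilde s=(s^2+n^{-4})^{1/2}$ and $\tilde U=m+q\tilde s/\sqrt K$. Let $\psi_0$ be a smooth even function that equals $1$ on $[-\frac12,\frac12]^{K+1}$ and is supported in $[-1,1]^{K+1}$. Define the even function
\[
h(y)=\psi_0(y/\Lambda)\{H(\tilde U(y))+H(\tilde U(-y))\}.
\]
By \eqref{eq:tail} and \eqref{eq:cov}, $P(\xi\in CI)=Eh(Y)-1+O(n^{-1})$.

We now bound the norms of $h$ in Theorem \ref{thm:smooth}. The norm $\|h\|_{C^3}$ is bounded by a power of $n$. The seminorm $s$ depends on $d+1$ coordinates and vanishes only when they are all equal, where $d=K$ for sectioning and $d=K-1$ otherwise. Derivatives of $\tilde s$ of order $r$ are $O(\tilde s^{1-r})$. In $\partial_0\cdots\partial_Kh$ each coordinate is differentiated once, so at most $d+1$ derivatives fall on factors $\tilde s$. Hence
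\[
|\partial_0\cdots\partial_Kh|\le C\Lambda^{K+1}(1+\tilde s^{-d}).
\]
The zero set of $s$ has codimension $d$, so the integral of this bound over $[-\Lambda,\Lambda]^{K+1}$ is $O(\Lambda^{C_K}\log n)$. The error in Theorem \ref{thm:smooth} is thus $O(n^{-1+C_K\delta})$.

It remains to evaluate the Gaussian terms, from which $\psi_0$ can be dropped at negligible cost. Let $\bar\zeta$ and $S$ be the sample mean and sample standard deviation of $\zeta_1,\dots,\zeta_K$, and put $e_k=(\zeta_k-\bar\zeta)/S$. Then $\bar\zeta$, $S$ and $e$ are independent, and $e$ has the same law as $-e$. For all four methods, $m(Z)=\bar\zeta$ and $s(Z)=S$. By translation equivariance, the derivatives of $U$ and $\tilde U$ at $Z$ depend only on $(S,e)$, as do the differences $Z_j-Z_l$.

Integrate over $\bar\zeta$ first. The function
\[
u\mapsto EH(\bar\zeta+u)=\int\mathsf k(v)\,\Phi\big(\sqrt K(u-v/\Lambda)\big)\,dv
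\]
is within $O(n^{-1})$ of $\Phi(\sqrt Ku)$, uniformly and together with its first two derivatives. Next replace $\tilde U$ by $U$. The value changes by $O(n^{-2})$. The first derivatives are bounded and change by $O(n^{-2}/S)$. The second derivatives are $O(1/S)$ and change by $O(n^{-2}/S^2)$. Since $|Z_j-Z_l|\le CS$ and $E[1/S]<\infty$, these replacements cost $O(n^{-1})$.

The two summands of $h$ contribute equally, and $E\Phi(qS)=1-\alpha/2$. We conclude that
\[
P(\xi\in CI)=1-\alpha+c\gamma\eps+O(n^{-1+C_K\delta}),
\]
where, writing $U_j$ and $U_{jl}$ for the partial derivatives of $U$ at $Z$,
\begin{equation}\label{eq:c}
c=\sum_{j<l}a_{jl}\,E\Big[|Z_j-Z_l|\,\phi(qS)\big(KqS\,U_jU_l-\sqrt K\,U_{jl}\big)\Big].
\end{equation}
As $\delta$ can be taken arbitrarily small, the remainder has the stated form.

\subsection{Evaluation of the coefficients}

Put $M_0=E\phi(qS)$, $M_2=E[S^2\phi(qS)]$ and $B_0=E|e_1-e_2|$. The chi-squared Laplace transform gives
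\[
M_2=(2\pi)^{-1/2}(1+q^2/\nu)^{-(K+1)/2},\qquad M_0=M_2(\nu+q^2)/\nu .
\]
The variables $S(e_1-e_2)$ and $S(e_1+e_2)$ are independent centered normals with variances $2$ and $2(K-2)/K$. The variable $Se_1$ is normal with variance $\nu/K$. Using $4e_1e_2=(e_1+e_2)^2-(e_1-e_2)^2$, the independence of $S$ and $e$, and $ES^3=(K/\nu)ES$, we get
\[
B_0=\frac2{\sqrt\pi\,ES},\qquad E|e_1|=B_0\sqrt{\frac\nu{2K}},\qquad
E[|e_1-e_2|e_1e_2]=-B_0\frac{\nu(K+2)}{2K^2}.
\]
Note that $\Theta=qM_2B_0$.

In the batch design only the pairs $(0,k)$ enter \eqref{eq:c}. For them $a_{0k}=1/K$ and $|Z_0-Z_k|=S|e_k|$.

\emph{Batching.} Here $U$ does not depend on $y_0$, so $c_B=0$.

\emph{SB.} Here $U_0=1$, $U_k=qe_k/(\nu\sqrt K)$ and $U_{0k}=0$. The integrand in \eqref{eq:c} is odd in $e$, so $c_{SB}=0$.

\emph{Sectioning.} The first derivatives at $Z$ are the same as for SB, but $U_{0k}=-q/(\nu\sqrt KS)$. Hence $c_S=(q/\nu)M_0E|e_1|$, which is the stated value.

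\emph{SJ.} Here $Z_k=\bar\zeta-Se_k/\nu$. For distinct $k,l\ge1$ we have $a_{0k}=1/K$ and $a_{kl}=(K-2)/\nu^2$. Also $U(y)=Ky_0-\nu\bar y+q\nu\operatorname{sd}(y)/\sqrt K$, where $\bar y$ and $\operatorname{sd}(y)$ are the sample mean and standard deviation of $y_1,\dots,y_K$. Differentiating,
\[
U_0=K,\qquad U_k=-\frac\nu K-\frac{qe_k}{\sqrt K},\qquad U_{0k}=0,\qquad U_{kl}=-\frac q{\sqrt K\,S}\Big(\frac\nu K+e_ke_l\Big).
\]
We drop terms that are odd in $e$. The pairs $(0,k)$ then contribute $-KqM_2E|e_1|=-\Theta\sqrt{K\nu/2}$. The other pairs contribute
\begin{align*}
&\frac{K(K-2)q}{2\nu^2}\,E\Big[|e_1-e_2|\Big\{M_2\Big(\frac{\nu^2}K+q^2e_1e_2\Big)+M_0\Big(\frac\nu K+e_1e_2\Big)\Big\}\Big]\\
&\qquad=\Theta\,\frac{K-2}{4K\nu^2}\big\{\nu(2K^2-K-2)-K^2q^2\big\}.
\end{align*}
The sum of the two contributions is the stated $c_{SJ}$. \qed

\section{Proofs of other results}

\begin{proof}[Proof of Proposition \ref{prop:check}]
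The chain $(T_{-u}X_t)$ has initial density $\pi_u$, holding probability $r_u$ and jump density $\mathsf p_u$. Record along with the path whether each step is a hold or a jump. The log-likelihood $\mathcal L(u)$ of a run of length $N$ is then a sum of $N$ terms with bounded derivatives.

Under the law with parameter $u$, $\mathcal L'(u)$ is a sum of bounded martingale differences. So its $L^j$ norms are $O(\sqrt N)$, by Azuma's inequality. For $j\ge2$ we have $|\mathcal L^{(j)}|\le CN\le CN^{j/2}$. The $M$-th derivative of $e^{\mathcal L}$ is $e^{\mathcal L}$ times a combination of products $\prod_i\mathcal L^{(j_i)}$ with $\sum_ij_i=M$. Its $L^1$ norm is therefore $O(N^{M/2})$, which gives Assumption \ref{a2}. For a Gaussian autoregression, $\mathcal L'$ is centered normal with variance $O(N)$, $\mathcal L''$ is a constant of order $N$, and higher derivatives vanish. The same bound follows.

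If $O_0\ne O_k$, the chain jumps at least once between times $0$ and $k$. Splitting on the time of the last jump gives
\[
P(O_0\in J,O_k\in J,O_0\ne O_k)\le P(O_0\in J)\cdot C|J|\sum_{i\ge0}\big(\sup\nolimits_{J_0}r\big)^i\le C|J|^2 ,
\]
which is Assumption \ref{a3}. A jump lands on a given point near $\xi$ with probability zero. So $t_k'(\xi)=f(\xi)r(\xi)^{|k|}$, and the value of $\gamma$ follows.

Finally, suppose $X_0$ and $X_2$ are distinct points of $J_0$. The conditional law of $X_1$ then has a component with density proportional to $\mathsf p(X_0,\cdot)\mathsf p(\cdot,X_2)$, which is positive on both sides of $\xi$. This gives Assumption \ref{a4} with $\ell=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:K}]
Write $Q=F^{-1}$ and $f=f(\xi)$, and realize the outputs as $Q$ applied to i.i.d.\ uniforms. Note that $q\to z$.

\emph{Sectioning, SB and batching.} Use the notation $Y_j$ of the batch design. The estimate $\hat\xi_1$ is $Q$ applied to a Beta-distributed order statistic. The event that this order statistic leaves a fixed neighborhood of $p$ contributes an exponentially small amount to $E\hat\xi_1^2$. To see this, bound $\hat\xi_1^2$ by $\sum_{t\le n}O_t^2$ and, in the $t$-th term, apply Hoeffding's inequality to the other $n-1$ observations.

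A Taylor expansion of $Q$ and the Beta moments now show that $Y_1$ is asymptotically standard normal, that $Y_1^2$ is uniformly integrable, and that $EY_1=(b_n+o(1))/\sqrt n$. By the weak law of large numbers, both standardized scales tend to $1$. We also have $\sqrt KY_0\Rightarrow N(0,1)$, which proves the first statement. If $K/n\to\lambda$, Lindeberg's theorem gives $K^{-1/2}\sum_{k\ge1}Y_k\Rightarrow N(b\sqrt\lambda,1)$. This proves the second.

\emph{SJ, the ranks.} Sort the $N$ uniforms as $u_{(1)}<\dots<u_{(N)}$ and label each rank by its batch. The labels are uniformly arranged and independent of the sorted values. Put $r=\lceil Np\rceil$ and $r'=\lceil(N-n)p\rceil$. Let $r+D_k$ be the rank of the $r'$-th point not labeled $k$. Then $\hat\xi=Q(u_{(r)})$, $\hat\xi_{(k)}=Q(u_{(r+D_k)})$ and $|D_k|\le n+1$.

Let $m_k(j)$ be the hypergeometric number of labels $k$ among the first $j$ ranks, and put $\tilde D_k=m_k(r)-np$. The first $r$ ranks contain $r'-\tilde D_k+O(1)$ points not labeled $k$. To move from rank $r$ to rank $r+D_k$, we pass a signed number $\tilde D_k+O(1)$ of such points, together with the points labeled $k$ that lie among them. Given $m_k(r)$, the expected number of the latter is at most $C(|\tilde D_k|+1)/K$. Since $E|\tilde D_k|\le\sqrt n$ and $\sum_k\tilde D_k=r-Np$, we obtain
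\begin{equation}\label{eq:D}
E|D_k-\tilde D_k|\le C(1+\sqrt n/K),\qquad E\Big|\sum_kD_k\Big|\le C(K+\sqrt n).
\end{equation}

For an integer $j$, the event $\{D_k>j\}$ equals $\{r+j-m_k(r+j)<r'\}$. Hoeffding's inequality for sampling without replacement thus gives $P(|D_k|>j)\le Ce^{-cj^2/n}$ for $j\ge0$. By the multivariate hypergeometric central limit theorem and \eqref{eq:D}, $(D_1,D_2)/(\sigma\sqrt n)$ converges to a pair of independent standard normals. The $D_k$ are exchangeable. Hence the empirical distribution function $\Phi_K$ of the values $D_k/(\sigma\sqrt n)$ converges in probability to $\Phi$, together with its first two moments.

\emph{SJ, the spacings.} Write $u_{(j)}=W_j/W_{N+1}$, where $W_j=E_1+\dots+E_j$ and the $E_j$ are i.i.d.\ standard exponentials independent of the labels. Put $\Delta_k=W_{r+D_k}-W_r$. Then $E(\Delta_k-D_k)^2=E|D_k|=O(\sqrt n)$, $E\Delta_k^2=O(n)$ and $\max_k|\Delta_k|=o_p(N)$. Uniformly in $k$,
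\[
\hat\xi_{(k)}-\hat\xi=\frac{Q'(u_{(r)})}{W_{N+1}}\Delta_k+O_p(1)\frac{\Delta_k^2}{N^2},\qquad\text{and}\qquad \frac{NQ'(u_{(r)})}{W_{N+1}}\to\frac1f\ \text{ in probability.}
\]
The SJ scale satisfies $s^2=\nu\sum_k(\hat\xi_{(k)}-K^{-1}\sum_l\hat\xi_{(l)})^2$. So the half width is $(1+o_p(1))z\sigma/(f\sqrt N)$. The midpoint satisfies
\[
\bar J-\hat\xi=-\frac\nu K\sum_k(\hat\xi_{(k)}-\hat\xi)=-\frac{1+o_p(1)}{Nf}\sum_k\Delta_k+O_p(1/N).
\]
We have
\[
\sum_k\Delta_k=\sum_kD_k+\sum_jw_j(E_{r+j}-1),
\]
where $w_j=\#\{k:D_k\ge j\}$ for $j\ge1$ and $w_j=-\#\{k:D_k<j\}$ for $j\le0$. In probability,
\[
\frac{\sum_jw_j^2}{K^2\sigma\sqrt n}=\int_0^\infty(1-\Phi_K)^2+\int_{-\infty}^0\Phi_K^2\ \longrightarrow\ 2\int_0^\infty(1-\Phi)^2=v_* .
\]
Also,
\[
\frac{\sqrt Nf}{\sigma}(\hat\xi-\xi)=\frac1{\sigma\sqrt N}\sum_{j\le N+1}(\one\{j\le r\}-p)(E_j-1)+o_p(1).
\]
Given the labels, both sums of exponentials satisfy Lindeberg's condition, since $|w_j|\le K$. As $\sum_j|w_j|=\sum_k|D_k|=O_p(K\sqrt n)$, their correlation is $O_p(K^{-1/2}n^{-1/4})$. Using \eqref{eq:D} for $\sum_kD_k$, we arrive at
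\[
\frac{\sqrt Nf}\sigma(\bar J-\xi)=\mathcal N_1-\Big(\frac{v_*K}{\sigma\sqrt n}\Big)^{1/2}\mathcal N_2+O_p\big(\sqrt{K/n}\big)+o_p(1),
\]
where $(\mathcal N_1,\mathcal N_2)$ converges to a pair of independent standard normals. The term $\sqrt{K/n}$ is $o((K/\sqrt n)^{1/2})$, and $K/\sqrt n=K^{3/2}/N^{1/2}\to\lambda$.

If $\lambda<\infty$, the left side converges to $N(0,1+\lambda v_*/\sigma)$, which gives the stated limit. If $\lambda=\infty$, the left side divided by $(K/\sqrt n)^{1/2}$ has a nondegenerate normal limit. The standardized half width tends to $z$, so the coverage tends to zero.
\end{proof}

\end{document}
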